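\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}

\begin{document}

\title[Multiplicity, closed trails and blow-spherical equivalence]
{Multiplicity, closed trails and blow-spherical equivalence of real analytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sampaio's theorem on the invariance of the multiplicity mod $2$ under blow-spherical homeomorphisms. The main point is that the multiplicity of a real analytic surface has the parity of the number of closed trails in a graph of tangent directions, and this number depends only on the topology of the graph. The proof works for surfaces of any codimension, and the homeomorphism need be neither ambient nor symmetric. The cases of curves, of blow-spherical differentiable maps and of image arc-analytic maps follow in a few lines from the same lemmas.
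\end{abstract}

\maketitle

\section{Introduction}

Blow-spherical equivalence goes back to L. Birbrair, A. Fernandes and V. Grandjean \cite{BFG}. It compares two germs together with their tangent directions. We use the variant studied by J. E. Sampaio in \cite{S}.

Let $\beta\colon \Sp^{n-1}\times[0,+\infty)\to\R^n$ be the map $\beta(v,r)=rv$. For $0\in X\subset\R^n$, let $X'$ be the closure of $\beta^{-1}(X\setminus\{0\})$. We identify $X'\cap\{r=0\}$ with the set $C_X\subset\Sp^{n-1}$ of unit vectors in the tangent cone $C(X,0)$.

\begin{definition}
A homeomorphism $\varphi\colon(X,0)\to(Y,0)$ is {\bf blow-spherical} if $\beta^{-1}\circ\varphi\circ\beta$ extends to a homeomorphism $X'\to Y'$. The induced homeomorphism $C_X\to C_Y$ is denoted by $\nu_\varphi$. We call $\varphi$ {\bf ambient} if it is given as a blow-spherical homeomorphism of $(\R^n,0)$ carrying $X$ onto $Y$. In that case $\nu_\varphi$ is a homeomorphism of $\Sp^{n-1}$.
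\end{definition}

O. Zariski \cite{Z} asked whether the embedded topology of a complex hypersurface determines its multiplicity. Over $\R$, a line and a cusp show that topology does not even determine the parity of the multiplicity $m(X)$, so one turns to finer equivalences. J.-J. Risler \cite{R} proved that this parity is a bi-Lipschitz invariant of curves. G. Valette \cite{V} proved its invariance under subanalytic bi-Lipschitz maps for surfaces in $\R^3$, and under arc-analytic bi-Lipschitz maps for hypersurfaces. Sampaio extended these results as follows.

\begin{theorem}[{\cite[Section 5]{S}}]\label{main}
Let $\varphi\colon(X,0)\to(Y,0)$ be a blow-spherical homeomorphism between pure dimensional real analytic germs. Then $m(X)\equiv m(Y)\bmod 2$ in each of the following cases:
\begin{enumerate}
\item $X,Y\subset\R^n$ and $\varphi$ is blow-spherical differentiable, that is, $\nu_\varphi(v)=Av/\|Av\|$ on $C_X$ for some $A\in GL_n(\R)$;
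\item $X$ and $Y$ are curves;
\item $X$ and $Y$ are surfaces in $\R^3$ and $\varphi$ is ambient;
\item $X$ and $Y$ are surfaces in $\R^3$ and $\nu_\varphi(-v)=-\nu_\varphi(v)$ on the odd part $C_X'$ of $C_X$ (see Definition \ref{oddpart});
\item $X$ and $Y$ are hypersurfaces in $\R^n$ and $\varphi$ is ambient and image arc-analytic (see Definition \ref{arc}).
\end{enumerate}
\end{theorem}

The aim of this article is a simpler proof of this theorem, whose central case is that of surfaces. In \cite{S}, case (3) rests on Valette's theorem on the diameter of an antipodally symmetric Euler cycle in $\Sp^2$, and case (4) has a separate proof, by maximal symmetric families of circles. We replace both arguments by the formula
\begin{equation}\label{formula}
m(X)\equiv\#\{\text{closed trails in the graph }C_X'\}\mod 2 .
\end{equation}
Its right-hand side involves neither the ambient sphere nor the antipodal map. Hence the conclusion holds for all blow-spherical homeomorphisms between surfaces, in any codimension (Theorem \ref{surfaces}). A. Fernandes, Z. Jelonek and Sampaio \cite[Remark 4.1]{FJS2} have shown that it fails in dimension three.

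Several ingredients come from earlier work. The odd part and its symmetry are due to Valette \cite{V}; for higher codimension see \cite{S,FJS1}. Pairing circles with their antipodes appears in the proof of (4) in \cite{S} and in \cite[Proposition 2.3 and Corollary 2.4]{FJS2}, where \eqref{formula} is obtained for cones with smooth link. The step we add is to sum over \emph{all} closed trails, using an easy form of a theorem of S. Toida \cite{T}. Proposition \ref{degree} extends a result of \cite{S} from linear projections to odd maps, by the method of the algebraic proof of the Borsuk--Ulam theorem (see \cite[Chapter 4]{P}). Oddness of the tangent map is also the key to the proof of the Fukui--Kurdyka--Paunescu conjecture in \cite{FJS1}. Finally, \cite{FJS2} reports that the preprint \cite{S26} proves bi-Lipschitz invariance for surfaces of any codimension. We have not seen that preprint and cannot compare methods.

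The article is organized as follows. Section \ref{prelim} lists the classical facts we use and counts closed trails. Section \ref{bs} describes two objects preserved by blow-spherical homeomorphisms, and Section \ref{inv} proves Theorem \ref{main}. The ambient cases (3) and (5) are especially elementary: they use only facts (A) and (B) below and Subsections \ref{trails} and \ref{signs}. No result of \cite{S} or \cite{V} is assumed. We do not discuss the results of \cite{S} on complex sets, or on regularity and classification of curves.

\section{Preliminaries}\label{prelim}

All analytic germs have pure dimension $d\geq1$. Congruences are mod $2$ and homology has coefficients in $\Z/2$. A map $u$ with values in a Euclidean space is {\bf odd on} a set $K\subset\Sp^{n-1}$ if $u(-v)=-u(v)$ whenever both $v$ and $-v$ lie in $K$. The set $K$ is {\bf symmetric} if $K=-K$.

\subsection{Analytic sets and multiplicity}

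By definition, $m(X)$ is the multiplicity at $0$ of the complexification $X_\C$. We use four classical facts.

\smallskip
\noindent{\bf (A)} (See \cite[Chapter V]{N}.) The germ $X_\C$ has complex dimension $d$, is invariant under conjugation, and has $X$ as its set of real points. If $X\subset\R^n$ is a hypersurface, its ideal is generated by one function $f$, which is a reduced equation of $X_\C$. Thus $m(X)=\operatorname{ord}_0f$, and the real set $\Sigma_f=\{f=0,\ \nabla f=0\}$ has dimension at most $n-2$. We call the nonzero homogeneous part of $f$ of lowest degree an {\bf initial form} of $X$.

\smallskip
\noindent{\bf (B)} (See \cite{L}.) A closed semianalytic set has a locally finite semianalytic triangulation in which a given closed semianalytic subset is a subcomplex.

\smallskip
\noindent{\bf (C)} (See \cite{BH}.) The sum of the $d$-simplices of a triangulated $d$-dimensional real analytic set $M$ is a locally finite cycle mod $2$. Its class $[M]$ in the Borel--Moore (locally finite) homology group $H_d^{BM}(M)$ is the only class that is locally nonzero wherever $M$ is a topological $d$-manifold. In particular, homeomorphisms preserve it.

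\smallskip
\noindent{\bf (D)} (Local B\'ezout theorem; see \cite[\S\S10--12]{C}, \cite[\S12.4]{F}.) Call a $d$-tuple $P$ of homogeneous polynomials of the same degree $k\geq1$ {\bf admissible} if it has no zero on $C(X_\C,0)\setminus\{0\}$. Then $P\colon(X_\C,0)\to(\C^d,0)$ is a finite branched covering with $k^d\,m(X)$ sheets.

\smallskip
Admissible tuples are dense among the real tuples of degree $k$. Indeed, choose $P_1,\dots,P_d$ in turn so that each lowers the dimension of the cone cut out by the previous ones. Each step excludes only finitely many proper linear subspaces of real forms.

\subsection{Closed trails}\label{trails}

A {\bf graph} is a space with a finite triangulation of dimension at most one; it may be empty or disconnected. It is {\bf even} if every vertex lies on an even number of edges. A {\bf closed trail} is a closed edge path of positive length that repeats no edge, taken up to the choice of starting point and direction. Vertices may be repeated.

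Let $t(\Gamma)$ be the number of closed trails in $\Gamma$. Subdividing an edge does not change this number, so \emph{homeomorphic graphs have the same $t$}.

\begin{lemma}[cf. \cite{T}]\label{toida}
Each edge of an even graph lies on an odd number of closed trails.
\end{lemma}

\begin{proof}
Let $x$ be an endpoint of the edge $e$. A closed trail through $e$ can be written in exactly one way as a path that starts by leaving $x$ along $e$. Build such a path edge by edge. On arriving at a vertex other than $x$, we find an odd number of unused edges there. On arriving at $x$, we find an even number, and we may also stop. Thus the process is finite and offers an odd number of choices at every step. By backward induction, it has an odd number of outcomes.
\end{proof}

The sum $[\Gamma]$ of the edges of an even graph is a cycle mod $2$. For a continuous map $u\colon\Gamma\to\R^2\setminus\{0\}$, put
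$$
\deg u=u_*[\Gamma]\in H_1(\R^2\setminus\{0\})=\Z/2 .
$$
This is the winding number mod $2$. As usual, it can be computed by counting crossings with a ray from the origin.

\begin{proposition}\label{count}
Let $\Gamma\subset\Sp^{n-1}$ be a symmetric even graph and let $u\colon\Gamma\to\R^2\setminus\{0\}$ be continuous and odd. Then $\deg u\equiv t(\Gamma)$.
\end{proposition}

\begin{proof}
Add the antipodes of the vertices as new vertices. The antipodal map then permutes the edges and the closed trails. By Lemma \ref{toida}, $[\Gamma]$ is the sum mod $2$ of all closed trails $\gamma$. Hence
$$
\deg u\equiv\sum_\gamma w(\gamma),
$$
where $w(\gamma)$ is the winding number of $u\circ\gamma$ mod $2$. Let $\gamma^*$ be the antipodal image of $\gamma$. Since $-\mathrm{id}$ is a rotation of the plane, $w(\gamma^*)=w(\gamma)$. So a pair $\gamma\neq\gamma^*$ contributes $0$ mod $2$ both to the sum and to $t(\Gamma)$.

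If $\gamma=\gamma^*$, the antipodal map induces an involution of the polygon that parametrizes $\gamma$. This involution has no fixed point, so it is the half-turn. Thus $\gamma$ consists of a path from some $v$ to $-v$, followed by the antipodal path. Along both halves the argument of $u$ changes by the same odd multiple of $\pi$. Hence $w(\gamma)=1$, and $\gamma$ contributes $1$ to both sides.
\end{proof}

\section{Blow-spherical equivalence}\label{bs}

\subsection{The sign of the initial form}\label{signs}

\begin{lemma}\label{sign}
Let $X,Y\subset\R^n$ be hypersurfaces with initial forms $p$ and $q$, and let $\varphi$ be an ambient blow-spherical homeomorphism from $X$ to $Y$. After replacing $q$ by $-q$ if necessary,
$$
p(v)\,q(\nu_\varphi(v))\geq0\quad\text{for all }v\in\Sp^{n-1}.
$$
\end{lemma}

\begin{proof}
Let $f$ and $g$ be the equations given by (A), and put $F=f\cdot(g\circ\varphi)$ on a small ball $U$ around $0$. The zero set of $F$ is $X\cap U$. An analytic set of codimension at least two does not disconnect a connected open set. Applying this twice, we see that $\varphi(U\setminus\Sigma_f)\setminus\Sigma_g$ is connected. So is its preimage $\Omega$ under $\varphi$, which contains $U\setminus X$.

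A point $x\in\Omega\cap X$ has an open neighborhood $W\subset\Omega$ such that $W\cap\{f>0\}$ and $W\cap\{f<0\}$ are connected. On each of these two sets $g\circ\varphi$ has constant sign. The two signs differ, because $\varphi(W)$ is a neighborhood of a regular zero of $g$. So $F$ has constant sign on $W\setminus X$. As $X$ is nowhere dense, the sign of $F$ extends from $\Omega\setminus X$ to a locally constant function on $\Omega$, which must be constant. Replacing $g$ by $-g$ if necessary, we get $F\geq0$ on $U$. Therefore
$$
p(v)\,q(\nu_\varphi(v))=\lim_{r\to0^+}\frac{F(rv)}{r^{m(X)}\,\|\varphi(rv)\|^{m(Y)}}\geq0. \qedhere
$$
\end{proof}

\subsection{The odd part of the tangent cone}

In higher codimension, or when $\varphi$ is not ambient, we use a cycle instead of a sign. Triangulate $X'$ near $C_X$, with $C_X$ as a subcomplex. The compact set $C_X$ lies in the frontier of the semianalytic set $X'\setminus C_X\cong X\setminus\{0\}$, so $\dim C_X\leq d-1$.

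\begin{definition}\label{oddpart}
Let $z_X$ be the boundary mod $2$ of the sum of the $d$-simplices of $X'$. By (C), it is the sum of those $(d-1)$-simplices of $C_X$ that are faces of an odd number of $d$-simplices. The union $C_X'$ of these closed $(d-1)$-simplices is the {\bf odd part} of $C_X$.
\end{definition}

The number of $d$-simplices along a $(d-1)$-simplex of $C_X$ is the relative multiplicity $k_X$ of \cite{S}, so this is the odd part considered there.

The chain $z_X$ is a cycle. Its class is the image of $[X\setminus\{0\}]$ under the boundary map
$$
\partial\colon H_d^{BM}(X'\setminus C_X)\to H_{d-1}(C_X).
$$
Since $\dim C_X\leq d-1$, the set $C_X'$ consists of the points where this class is nonzero in local homology. So neither the class nor $C_X'$ depends on the triangulation, and by (C) every blow-spherical homeomorphism $\varphi\colon(X,0)\to(Y,0)$ satisfies
\begin{equation}\label{natural}
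(\nu_\varphi)_*z_X=z_Y,\qquad \nu_\varphi(C_X')=C_Y'.
\end{equation}

Below, $[\Sp^{d-1}]\in H_{d-1}(\R^d\setminus\{0\})$ is the class of the unit sphere. For $d=1$ it is the sum of the points $1$ and $-1$.

\begin{proposition}\label{degree}
If $u\colon C_X\to\R^d\setminus\{0\}$ is continuous and is odd on $C_X'$, then $u_*z_X=m(X)\,[\Sp^{d-1}]$.
\end{proposition}

\begin{proof}
Extend $u|_{C_X'}$ to a continuous odd map on $C_X'\cup(-C_X')$, and approximate it uniformly by a polynomial map $Q$. The odd part $(Q(x)-Q(-x))/2$ is at least as good an approximation. Multiplying its homogeneous parts by powers of $\|x\|^2$ makes it homogeneous of some odd degree $k$, without changing its values on the sphere. A small perturbation gives a real admissible $P$ of degree $k$ with $\|P-u\|<\|u\|$ on $C_X'$. The linear homotopy on $C_X'$ shows that $u_*z_X=P_*z_X$.

By (D), a conjugation invariant representative of $X_\C$ is a branched covering, via $P$, of a small ball around $0\in\C^d$, with only the origin lying over $0$. Let $B$ be the set of real points of this ball. Over a generic point of $B$ there are $k^dm(X)\equiv m(X)$ points. The non-real ones come in conjugate pairs, and at the real ones $P\colon X\to B$ is a local homeomorphism. Hence
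$$
P_*[X\setminus\{0\}]=m(X)\,[B\setminus\{0\}].
$$
Since $P$ has no zero on $C_X$, it lifts to the proper map of pairs
$$
(X',C_X)\to(B',\Sp^{d-1}),\qquad (v,r)\mapsto\Big(\frac{P(v)}{\|P(v)\|},\ r^k\|P(v)\|\Big).
$$
Applying $\partial$ to the previous equality gives $P_*z_X=m(X)[\Sp^{d-1}]$.
\end{proof}

Maps $u$ as in the proposition always exist: take a real admissible linear map.

\begin{corollary}\label{symmetric}
If $d\leq2$, then $C_X'$ is symmetric.
\end{corollary}

\begin{proof}
Otherwise $D=C_X'\setminus(-C_X')$ is a non-empty open subset of $C_X'$. A map $u$ as above stays odd on $C_X'$ however we modify it on $D$. If $d=1$, change its sign at one point of $D$. If $d=2$, make it turn once more around the origin along a small arc of $D$ inside an edge. In both cases $u_*z_X$ changes, contradicting Proposition \ref{degree}.
\end{proof}

\section{Invariance of the multiplicity}\label{inv}

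\subsection{The differentiable case}

Case (1) of Theorem \ref{main} is contained in the next result, because $v\mapsto Av/\|Av\|$ is odd.

\begin{theorem}\label{odd}
Let $\varphi\colon(X,0)\to(Y,0)$ be a blow-spherical homeomorphism between real analytic germs. If $\nu_\varphi$ is odd on $C_X'$, then $m(X)\equiv m(Y)$.
\end{theorem}

\begin{proof}
The germs are homeomorphic, so they have the same dimension $d$. Let $L$ be a linear map to $\R^d$ with no zero on $C_Y$. By \eqref{natural} and Proposition \ref{degree},
$$
m(Y)[\Sp^{d-1}]=L_*z_Y=(L\circ\nu_\varphi)_*z_X=m(X)[\Sp^{d-1}]. \qedhere
$$
\end{proof}

\subsection{Curves}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Here $z_X$ is the sum of the points of the finite set $C_X'$, which is symmetric by Corollary \ref{symmetric}. A generic linear form is positive on exactly half of these points. So Proposition \ref{degree} gives $m(X)\equiv\frac12\#C_X'$. The same holds for $Y$, and $\#C_X'=\#C_Y'$ by \eqref{natural}.
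\end{proof}

\subsection{Surfaces: the embedded case}

This case also follows from Theorem \ref{surfaces}, but here the graph can be read directly from the initial form.

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $p$ be an initial form of $X$, and let $\Gamma_p$ be the set of points of $\Sp^2$ in every neighborhood of which $p$ takes both signs. It is symmetric, since $p$ is homogeneous. Triangulate $\Sp^2$ with $\{p=0\}$ as a subcomplex. Then $\Gamma_p$ is the union of the edges that separate triangles of opposite signs. Around a vertex the sign changes an even number of times, so $\Gamma_p$ is an even graph.

Choose $\lambda\in\Sp^2$ with $p(\lambda)\neq0$, and let $L\colon\R^3\to\R^2$ be a linear map with kernel $\R\lambda$. The preimage in $\Sp^2$ of a generic ray is a half great circle from $\lambda$ to $-\lambda$. It meets $\Gamma_p$ transversally, exactly at the points where $p$ changes sign along it. Since $p(-\lambda)=(-1)^{m(X)}p(\lambda)$, the number of these points has the parity of $m(X)$. By Proposition \ref{count},
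$$
m(X)\equiv\deg (L|_{\Gamma_p})\equiv t(\Gamma_p).
$$
Likewise $m(Y)\equiv t(\Gamma_q)$ for an initial form $q$ of $Y$. By Lemma \ref{sign}, we may assume that $p$ and $q\circ\nu_\varphi$ have the same sign on the dense open set where neither vanishes. Hence $\nu_\varphi(\Gamma_p)=\Gamma_q$, and $t(\Gamma_p)=t(\Gamma_q)$.
\end{proof}

\begin{example}
For a plane, $\Gamma_p$ is a circle and $t(\Gamma_p)=1$. For $p=xy$, it consists of four arcs joining the poles. Six closed trails use two arcs and six use all four, so $t(\Gamma_p)=12$.
\end{example}

\subsection{Surfaces: the general case}

The next result contains cases (3) and (4) of Theorem \ref{main}.

\begin{theorem}\label{surfaces}
Every real analytic surface germ $X\subset\R^n$ satisfies $m(X)\equiv t(C_X')$. Consequently, if $X$ is blow-spherical homeomorphic to a real analytic germ $Y\subset\R^N$, then $m(X)\equiv m(Y)$.
\end{theorem}

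\begin{proof}
The graph $C_X'$ is even because $z_X=[C_X']$ is a cycle, and it is symmetric by Corollary \ref{symmetric}. Let $L\colon\R^n\to\R^2$ be a linear map with no zero on $C_X$. Propositions \ref{degree} and \ref{count} give
$$
m(X)\equiv\deg(L|_{C_X'})\equiv t(C_X').
$$
By \eqref{natural}, the graphs $C_X'$ and $C_Y'$ are homeomorphic.
\end{proof}

\begin{remark}
In case (4), \cite{S} also records the equality of two auxiliary numbers $nac(X)$ and $nac(Y)$. They are defined from the odd parts and their antipodal involutions alone. So the equality follows from \eqref{natural} and the hypothesis of (4).
\end{remark}

\subsection{The arc-analytic case}

\begin{definition}\label{arc}
A map is {\bf image arc-analytic} if it carries the image of each germ of analytic arc onto the image of a germ of analytic arc.
\end{definition}

\begin{proof}[Proof of Theorem \ref{main}(5)]
Let $v\in\Sp^{n-1}$. The germ of $\varphi(\R v)$ at $0$ is the image of an analytic arc $s\mapsto s^jw+o(s^j)$ with $w\neq0$. So $\nu_\varphi(v)$ and $\nu_\varphi(-v)$ both belong to $\{\pm w/\|w\|\}$. They are distinct, hence $\nu_\varphi$ is odd.

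By Lemma \ref{sign}, we may assume that $h=p\cdot(q\circ\nu_\varphi)$ is non-negative on $\Sp^{n-1}$. It is not identically zero, as both factors have nowhere dense zero sets. Since
$$
h(-v)=(-1)^{m(X)+m(Y)}h(v),
$$
the number $m(X)+m(Y)$ is even.
\end{proof}

\begin{remark}
The first paragraph of this proof does not involve $X$ or $Y$. Together with Theorem \ref{odd}, it shows that case (5) holds in any codimension.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BFG} L. Birbrair, A. Fernandes and V. Grandjean, \emph{Thin-thick decomposition for real definable isolated singularities}, Indiana Univ. Math. J. 66 (2017), 547--557.

\bibitem{BH} A. Borel and A. Haefliger, \emph{La classe d'homologie fondamentale d'un espace analytique}, Bull. Soc. Math. France 89 (1961), 461--513.

\bibitem{C} E. M. Chirka, \emph{Complex analytic sets}, Kluwer, Dordrecht, 1989.

\bibitem{FJS1} A. Fernandes, Z. Jelonek and J. E. Sampaio, \emph{On the Fukui--Kurdyka--Paunescu conjecture}, Compos. Math. 158 (2022), 1298--1313.

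\bibitem{FJS2} A. Fernandes, Z. Jelonek and J. E. Sampaio, \emph{The multiplicity mod 2 is not a bi-Lipschitz invariant}, arXiv:2302.05387, version of 2026.

\bibitem{F} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, Berlin, 1998.

\bibitem{L} S. \L ojasiewicz, \emph{Triangulation of semi-analytic sets}, Ann. Scuola Norm. Sup. Pisa (3) 18 (1964), 449--474.

\bibitem{N} R. Narasimhan, \emph{Introduction to the theory of analytic spaces}, Lecture Notes in Math. 25, Springer, Berlin, 1966.

\bibitem{P} A. Pfister, \emph{Quadratic forms with applications to algebraic geometry and topology}, London Math. Soc. Lecture Note Ser. 217, Cambridge Univ. Press, 1995.

\bibitem{R} J.-J. Risler, \emph{Invariant curves and topological invariants for real plane analytic vector fields}, J. Differential Equations 172 (2001), 212--226.

\bibitem{S} J. E. Sampaio, \emph{Multiplicity, regularity and blow-spherical equivalence of real analytic sets}, Math. Z. 301 (2022), 385--410. References are to arXiv:2105.09769.

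\bibitem{S26} J. E. Sampaio, \emph{Bi-Lipschitz invariance of the multiplicity mod 2 of real analytic surfaces}, preprint (2026), as cited in \cite{FJS2}.

\bibitem{T} S. Toida, \emph{Properties of a Euler graph}, J. Franklin Inst. 295 (1973), 343--345.

\bibitem{V} G. Valette, \emph{Multiplicity mod 2 as a metric invariant}, Discrete Comput. Geom. 43 (2010), 663--679.

\bibitem{Z} O. Zariski, \emph{Some open questions in the theory of singularities}, Bull. Amer. Math. Soc. 77 (1971), 481--491.

\end{thebibliography}

\end{document}
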